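\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\R{{\mathbb R}} \def\C{{\mathbb C}}
\def\cA{{\mathcal A}} \def\cB{{\mathcal B}} \def\cJ{{\mathcal J}}
\def\cN{{\mathcal N}} \def\cO{{\mathcal O}}
\def\l{\lambda} \def\L{\Lambda} \def\g{\gamma} \def\a{\alpha}
\def\s{\sigma} \def\ve{\varepsilon} \def\vk{\varkappa}
\def\ol{\overline} \def\wh{\widehat} \def\iy{\infty} \def\no{\noindent}
\def\Im{\mathop{\rm Im}\nolimits} \def\Re{\mathop{\rm Re}\nolimits}
\def\supp{\mathop{\rm supp}\nolimits} \def\Res{\mathop{\rm Res}\nolimits}
\def\BBox{\hfill$\blacksquare$\medskip}

\begin{document}

\title[Resonances for Dirac operators]{Counting and prescribing resonances for Dirac operators on the half-line}
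\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the massive Dirac operator on the half-line with a compactly supported potential we prove:
1) the asymptotics of the resonance counting function for every integrable potential, with the correct constant,
2) optimality of its remainder $o(r)$, from above and from below, even for smooth potentials,
3) a characterization of the resonance sets of $L^2$ potentials,
4) necessary and sufficient conditions for a sequence to be part of a resonance set, with the least possible length of the support.
The last criterion also answers a question of Belov and Gubkin on Schr\"odinger operators.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The Dirac operator and its states}
Fix a mass $m>0$. Let $H$ be the self-adjoint operator in $L^2(\R_+,\C^2)$ defined by
$$
Hf=\begin{pmatrix} m+p_1&-\partial_x+q\\ \partial_x+q&-m+p_2\end{pmatrix}f,\qquad f_1(0)=0,
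\qquad V=\begin{pmatrix}p_1&q\\ q&p_2\end{pmatrix}.
$$
Every potential $V$ below is subject to the following hypothesis.

\medskip
\no{\bf Condition A.} {\it The functions $p_1,p_2,q$ are real, integrable and compactly supported in $[0,\iy)$.}
\medskip

Let $k=\sqrt{\l^2-m^2}$ be the branch in $\C\setminus[-m,m]$ with $k\sim\l$ at infinity, and let $k_0=(\l+m)/(ik)$. The Jost solutions $f^\pm$ of $Hf=\l f$ equal $e^{\pm ikx}(\pm k_0,1)^{\rm T}$ for large $x$, and $f_1^+(0,\l)$ is the Jost function. As in Iantchenko and Korotyaev \cite{IK}, we use the entire function
$$
F(\l)=(\l-m)f_1^+(0,\l)f_1^-(0,\l).
$$

\no{\bf Definition.} {\it The zeros of the Jost function in $\C_-$, repeated by multiplicity, are the {\bf resonances}. They form the sequence $\Res V$, and $\cN(r)$ counts those of modulus at most $r$. The zeros $\mu_1\le\mu_2\le\dots$ of $F$ in $[-m,m]$, repeated by multiplicity, are the {\bf real states}. A real state in $(-m,m)$ is an {\bf eigenvalue} or an {\bf anti-bound state} according as the Jost function vanishes at it on the upper or on the lower rim of the cut. A real state at $\pm m$ is a {\bf virtual state}.}
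\medskip

The density of the resonances is not determined by the support of $V$. Put
\begin{equation}\label{w}
\begin{gathered}
v=\tfrac12(p_1+p_2),\qquad p=\tfrac12(p_1-p_2),\qquad \omega(x)=\int_x^\iy v(t)dt,\\
\a=\omega(0),\qquad w=(m+p+iq)e^{2i\omega}.
\end{gathered}
\end{equation}
We call
$$
\ell(V)=\inf\{x\ge0:\ w=m\ \text{a.e. on}\ (x,\iy)\}
$$
the {\it effective length} of $V$. Two potentials are {\it gauge equivalent} if they have the same $w$ and the same $\a$ modulo $\pi$. Their Jost functions then agree up to sign.

By a {\it sequence} $\L=(\l_n)$ we mean points of $\C_-$, possibly repeated, with no finite accumulation point. Inclusions of sequences respect multiplicities. Set
$$
P_\L(x)=\sum_n\frac{|\Im\l_n|}{|x-\l_n|^2},\quad x\in\R,\qquad
\cB_\L(\l)=\prod_n\frac{1-\l/\ol\l_n}{1-\l/\l_n}.
$$
If $P_\L(0)<\iy$, then the series converges locally uniformly, $\cB_\L$ is a Blaschke product in $\C_+$, and $(\arg\cB_\L)'=2P_\L$ on $\R$. We write $C^j=C^j([0,\iy))$.

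\subsection{Main results}
We begin with the counting function and the forbidden domain.

\begin{theorem}\label{T1}
Let $V$ satisfy Condition A, $\ell=\ell(V)$ and $\L=(\l_n)=\Res V$. The number of real states is odd, say $2\nu+1$. If $\ell=0$, then $\L$ is empty. If $\ell>0$, then the following holds.

i) We have
\begin{equation}\label{weyl}
\cN(r)=\frac{2\ell}{\pi}\,r+o(r),\qquad r\to\iy,
\end{equation}
and only $o(r)$ of these resonances lie outside any fixed pair of sectors around $\R_+$ and $\R_-$.

ii) $\Im\l_n\to-\iy$, and
$$
\lim_{x\to\pm\iy}P_\L(x)=\ell,\qquad \frac1\pi\int_{-r}^rP_\L(x)dx=\frac{2\ell}\pi\,r-\nu+o(1).
$$

iii) If $V\in L^\tau$, $1<\tau\le2$, and $\tau'=\tau/(\tau-1)$, then $\sum_n e^{-2\tau'\ell|\Im\l_n|}<\iy$. If $V$ has bounded variation, then $|\l_n|\le Ce^{2\ell|\Im\l_n|}$. If $V\in C^j$, $1\le j<\iy$, then $|\l_n|^j\le Ce^{2\ell|\Im\l_n|}$.
\end{theorem}

\no{\bf Remark.} In \cite[Theorem 1.4]{IK}, formula \eqref{weyl} is stated for $V\in L^2$, $V'\in L^1$, with $\g=\sup\supp V$ in place of $\ell$. One has $\ell=\g$ if $v=0$ near $\g$, or if $p=q=0$ near $\g$. In general the replacement of $\g$ by $\ell$ is necessary. Indeed, take a real $\omega\in C^\iy$ with support $[\g/2,\g]$, and let $v=-\omega'$, $p+iq=m(e^{-2i\omega}-1)$. This smooth potential is gauge equivalent to zero and has no resonances in $\C_-$.
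\medskip

No rate can be attached to the remainder in \eqref{weyl}, on either side.

\begin{theorem}\label{T2}
Let $\g>0$, and let $\ve(r)>0$ tend to zero as $r\to\iy$. There is $V\in C^\iy$ with $\ell(V)=\sup\supp V=\g$ such that
\begin{equation}\label{omega}
\limsup_{r\to\iy}\frac{\cN(r)-2\g r/\pi}{r\ve(r)}=+\iy,\qquad
\liminf_{r\to\iy}\frac{\cN(r)-2\g r/\pi}{r\ve(r)}=-\iy.
\end{equation}
\end{theorem}

Next we describe all resonance sets. Consider points $\mu_1\le\dots\le\mu_{2\nu+1}$ of $[-m,m]$ and a set of indices $I$. We call these data {\it admissible} if each of $\pm m$ occurs at most once, and if for every $n\in I$ the index $n$ is odd, $|\mu_n|<m$, and the value $\mu_n$ occurs only once.

\begin{theorem}\label{T3}
Let $\ell\ge0$, a sequence $\L$, points $\mu_1\le\dots\le\mu_{2\nu+1}$ of $[-m,m]$ and an index set $I$ be given. The following are equivalent.

a) There is $V\in L^2$ with effective length $\ell$, resonances $\L$, real states $(\mu_n)$ and eigenvalues $(\mu_n)_{n\in I}$.

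b) The data $(\mu_n),I$ are admissible, $P_\L$ is finite, and the function
\begin{equation}\label{prim}
P_\L(x)+\frac{\nu}{1+x^2}-\ell
\end{equation}
has a primitive in $L^2(\R)$.

The potential in a) is unique up to gauge equivalence.
\end{theorem}

The next result decides which sequences can be prescribed as resonances. In particular, it shows that the shapes of the forbidden domains in Theorem \ref{T1} are the right ones. Let $b_\L$ be the tempered distribution on $[0,\iy)$ with $\cB_\L(x)=\int b_\L(t)e^{2ixt}dt$.

\begin{theorem}\label{T4}
An infinite sequence $\L=(\l_n)$ is contained in $\Res V$ for some $V$ of a given class if and only if
\begin{equation}\label{bdd}
\sup_{x\in\R}P_\L(x)<\iy
\end{equation}
and the condition listed for this class holds:

i) for $L^\tau$ with $1<\tau\le\iy$, and for $C^0$: $\ \sum_ne^{-\s|\Im\l_n|}<\iy$ for some $\s>0$;

ii) for bounded variation, and for $C^j$ with $1\le j<\iy$: $\ \liminf|\Im\l_n|/\log|\l_n|>0$;

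iii) for $C^\iy$: $\ |\Im\l_n|/\log|\l_n|\to\iy$.

\no If \eqref{bdd} and i) hold, then
\begin{equation}\label{rad2}
\inf\{\ell(V):V\in L^2,\ \L\subset\Res V\}=\inf\{t_0>0:\ b_\L|_{(t_0,\iy)}\in L^2\}.
\end{equation}
If \eqref{bdd} and iii) hold, then
\begin{equation}\label{rad}
\inf\{\ell(V):\L\subset\Res V\}=\limsup_{|x|\to\iy}P_\L(x),
\end{equation}
whether $V$ ranges over $L^1$ or over $C^\iy$.
\end{theorem}

\no{\bf Remark.} Theorems \ref{T3} and \ref{T4} leave out the class $L^1$, for which we do not obtain a criterion. There \eqref{bdd} and $\Im\l_n\to-\iy$ are necessary, but Proposition \ref{PL1} shows that they are not sufficient.
\medskip

For a real compactly supported $Q\in L^1(\R_+)$, let $\Res Q$ be the sequence of zeros in $\C_-$ of the Jost function of $-\partial_x^2+Q$ with the Dirichlet condition. In this case the whole class $L^1$ is covered.

\begin{corollary}\label{C5}
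An infinite sequence $\L$ is contained in $\Res Q$ for some such $Q$ if and only if \eqref{bdd} holds and $\liminf|\Im\l_n|/\log|\l_n|>0$. Moreover, for $\g$ and $\ve$ as in Theorem \ref{T2} there is $Q$ with $\sup\supp Q=\g$ whose counting function satisfies \eqref{omega}.
\end{corollary}

\no{\bf General comments.} The counting asymptotics for one-dimensional Schr\"odinger operators goes back to Zworski \cite{Z}; see also \cite{F,DZ}. Korotyaev \cite{K04} characterized the Jost functions on the half-line and showed that finitely many resonances can be moved freely. For massless Dirac operators with $L^2$ potentials, Korotyaev and Mokeev \cite{KM} proved the counting asymptotics, characterized the Jost functions, and expressed the derivative of the scattering phase through $P_\L$. We use their inverse theorem, and Lemma \ref{Lz} i), ii) adapts their statements to $L^1$. Theorem \ref{T3} treats positive mass, and its condition involves only the states.

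The closest work to Theorem \ref{T4} is that of Belov and Gubkin \cite{BG}, who ask which sets lie in some $\Res Q$. They show that this is so for Blaschke sequences in an angle $-\Im\l\ge c|\Re\l|$, and for sequences in $-\Im\l\ge c|\l|^{\beta}$ with counting function $O(r^{\beta'})$, $\beta'<\beta$. They also give counterexamples. Their sufficient conditions imply $P_\L(x)\to0$ and zero density. Corollary \ref{C5} answers their question completely. It covers, for instance, every sequence with $\Re\l_n=n+O(1)$ and $|\Im\l_n|\asymp\log n$.

Like \cite{BG}, we reduce the problem to interpolation by entire functions and use Cauchy-type integrals. We then combine the standard $\bar\partial$ correction of a cut-off function with a Wiener--Hopf factorization. Carleson measures were applied to resonances in \cite{K16}. Parity conditions on eigenvalues and anti-bound states appear in \cite{K04,IK}. The rotation \eqref{w} is classical, see \cite{IK}, and Lemma \ref{LK} belongs to the theory of Krein systems \cite{D}.

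\medskip
\no{\bf The plan of the paper.} Section 2 treats the entire functions that we need, and Section 3 constructs such functions with prescribed zeros. In Section 4 we factor the Jost function and prove Theorem \ref{T1}. Section 5 solves the inverse problem and proves Theorem \ref{T3}. The remaining results are proved in Section 6.

\medskip
\no{\bf Notations.} We put $\wh g(\l)=\int g(t)e^{2i\l t}dt$, $f^*(\l)=\ol{f(\ol\l)}$ and $y_\pm=\max\{\pm y,0\}$. The Hardy spaces in $\C_\pm$ are denoted by $H^\tau_\pm$; see \cite{G} for their properties. By $C_0(\R)$ we mean the continuous functions that vanish at infinity.

\section{Entire functions and their zeros}

\subsection{Kernels}
Let $\cO$ be the set of functions holomorphic at $\l=\iy$. For $\g>0$ let $\cA_\g$ consist of the functions $\Phi=h+\wh g$, defined for large $|\l|$, where $h\in\cO$ and $g\in L^1(0,\g)$. By Liouville's theorem $\Phi$ determines $g$, which we call its {\it kernel}, and $h$ is constant if $\Phi$ is entire. Let $X$ be one of the spaces $L^\tau(0,\g)$, $1\le\tau\le2$, or $C^j[0,\g]$, $0\le j\le\iy$.

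\begin{lemma}\label{Lm}
Let $\Phi\in\cA_\g$ have kernel $g\in X$, and let $D\in\cO$.

i) $D\Phi\in\cA_\g$ has kernel in $X$. If $D(\iy)\ne0$, then the supports of the two kernels have the same supremum.

ii) If $D(\iy)=0$, then $De^{2i\l\g}\Phi^*\in\cA_\g$ has kernel in $X$.
\end{lemma}

\no{\bf Proof.} Put $\check D(t)=\frac1\pi\oint D(\zeta)e^{-2i\zeta t}d\zeta$, where the integral is over a large circle. This function is entire. For $\l$ outside the circle, Cauchy's formula gives
\begin{equation}\label{cauchy}
D(\l)e^{2i\l s}=D(\iy)e^{2i\l s}+\int_0^s\check D(t-s)e^{2i\l t}dt+\frac1{2\pi i}\oint\frac{D(\zeta)e^{2i\zeta s}}{\l-\zeta}d\zeta .
\end{equation}
The last term lies in $\cO$. Hence $D\Phi$ has kernel $D(\iy)g(t)+\int_t^\g\check D(t-s)g(s)ds$. This kernel is in $X$ and vanishes to the right of $\supp g$. Applying the same to $1/D$ completes i).

For ii), note that $e^{2i\l\g}\Phi^*$ is the sum of $h^*e^{2i\l\g}$ and the transform of $\ol{g(\g-\cdot)}$. Use \eqref{cauchy} with $s=\g$ for the first term and i) for the second. \BBox

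\subsection{The class $\cJ$}
Let $\cJ$ be the set of functions $\psi=1+\wh g$, with $g\in L^1(\R_+)$ compactly supported, that have no zeros in $\ol\C_+$. Put $\ell(\psi)=\sup\supp g$ and $\ell(1)=0$. Let $Z(\psi)$ be the sequence of zeros of $\psi$ and $\cN(r,\psi)$ its counting function.

By the Riemann--Lebesgue lemma, $\wh g\to0$ at infinity in each half-plane $\Im\l\ge-c$. So any function $1+\wh g$ has finitely many zeros $\l_0$ in $\ol\C_+$. Multiplication by the factors $(\l+i)/(\l-\l_0)$ turns it into an element of $\cJ$. By Lemma \ref{Lm} this changes neither $\sup\supp g$ nor the regularity of $g$.

\begin{lemma}\label{Lz}
Let $\psi=1+\wh g\in\cJ$, $\ell=\ell(\psi)$ and $Z=(\l_n)=Z(\psi)$.

i) Each horizontal strip contains finitely many $\l_n$, and $\cN(r,\psi)=2\ell r/\pi+o(r)$. Only $o(r)$ of these zeros lie outside fixed sectors around $\R_\pm$. In particular, $\ell(\psi_1\psi_2)=\ell(\psi_1)+\ell(\psi_2)$.

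ii) For some $c$ with $|c|=1$,
\begin{equation}\label{phase}
\cB_Z=c\,e^{2i\ell\l}\psi^*/\psi,\qquad (\arg\psi)'=\ell-P_Z\quad\text{on }\R .
\end{equation}
Moreover, $\arg\psi(x)\to0$ and $P_Z(x)\to\ell$ as $x\to\pm\iy$, and $Z$ determines $\psi$.

iii) If $g\in L^\tau$, $1<\tau\le2$, then $\sum e^{-2\tau'\ell|\Im\l_n|}<\iy$. If $g\in C^j$, $1\le j<\iy$, then $|\l_n|^j\le Ce^{2\ell|\Im\l_n|}$.
\end{lemma}

\no{\bf Proof.} i) The first claim was noted above. The function $e^{-i\ell\l}\psi$ is bounded on $\R$, and by the Paley--Wiener theorem it has type exactly $\ell$ in both half-planes. The other claims follow from Levinson's theorem \cite[Chapter III]{Koo}.

ii) The branch of $\log\psi$ that vanishes at infinity is bounded in $\ol\C_+$. Hence $e^{2i\ell\l}\psi^*/\psi$ is inner and analytic across $\R$. It therefore equals $\ol c\,e^{it\l}\cB_Z$ with $t\ge0$, and $t=0$ because $\psi$ has type $2\ell$ in $\C_-$. This gives \eqref{phase}. Since $\psi'$ is the transform of $2itg(t)$, we have $\psi'/\psi\to0$ on $\R$, and so $P_Z\to\ell$. Finally, $Z$ determines $\ell$, then $\arg\psi$ on $\R$, and then $\log\psi$.

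iii) Every $\l_n$ with $|\Re\l_n-x|\le h$ and $|\Im\l_n|\le h$ contributes at least $\pi/2$ to $\int_{x-2h}^{x+2h}P_Z$. As $P_Z$ is bounded, $\sum\delta_{\l_n}$ is a Carleson measure. By the Hausdorff--Young inequality $e^{-2i\ell\l}\wh g\in H^{\tau'}_-$, and its modulus at $\l_n$ is $e^{-2\ell|\Im\l_n|}$. Carleson's embedding theorem gives the first claim.

If $g\in C^j$, then $j$ integrations by parts give $|\wh g(\l)|\le C|\l|^{-1}+C|\l|^{-j}e^{2\ell|\Im\l|}$ for $|\l|\ge1$. Now use $\wh g(\l_n)=-1$. \BBox

\subsection{Factorization}

\begin{lemma}\label{LWH}
Let $\Theta$ be analytic in $\ol\C_-$ and satisfy $|\Theta(\l)|\le Ce^{2\g|\Im\l|}$ there, with $\g\ge0$. Suppose that $\Theta=e^L$ on $\R$, where $L\in L^2(\R)\cap C_0(\R)$. Then the zeros of $\Theta$ in $\C_-$ form the sequence $Z(\psi)$ for some $\psi=1+\wh g\in\cJ$ with $g\in L^2$ and $\ell(\psi)\le\g$.

If in addition $M_j=\int(1+|x|)^j|L|dx<\iy$, then $g\in C^j$ and $\|g\|_{C^j}\le C_jM_je^{C_jM_j}$, where $C_j$ depends only on $j$ and $\g$.
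\end{lemma}

\no{\bf Proof.} Write $L=L_++L_-$ with $L_\pm\in H^2_\pm$. We claim that $e^{\pm L_+}-1\in H^2_+$ and $e^{\pm L_-}-1\in H^2_-$. Split $L=L^1+L^2$, where $L^1$ is smooth with compact support and $\sup|L^2|\le\ve$. Then $L^1_+\in H^2_+\cap H^\iy_+$. The Riesz projection has norm at most $Cn$ in $L^{2n}(\R)$, so
$$
\|(L^2_+)^n\|_{H^2_+}\le(Cn)^n\ve^{n-1}\|L^2\|_2 .
$$
For small $\ve$ the series for $e^{\pm L^2_+}-1$ converges in $H^2_+$. The lower half-plane is treated in the same way, and the claim follows.

Thus $\psi:=e^{L_+}=1+\wh g$ with $g\in L^2(\R_+)$. On $\R$ we have
$$
e^{-2i\g\l}\wh g=e^{-2i\g\l}\Theta\,(e^{-L_-}-1)+e^{-2i\g\l}(\Theta-1).
$$
Both terms on the right are in $H^2_-$; the second is bounded in $\C_-$ and has $L^2$ boundary values. Hence $\supp g\subset[0,\g]$, the function $\psi$ is entire, and $\psi=\Theta e^{-L_-}$ in $\C_-$. It has no zeros in $\C_+$. It has none on $\R$, since $1/\psi=e^{-L_+}$ is locally in $L^2$.

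If $M_j<\iy$, then $L_+=\wh h$ with $h\in C^j$ and $\|h\|_{C^j}\le C_jM_j$. Comparing transforms for large $\Im\l$, we get $g=\sum_{n\ge1}h^{*n}/n!$. The Volterra convolution is a bounded bilinear operation on $C^j[0,\g+1]$, which gives the estimate. \BBox

\begin{lemma}\label{Lph}
A sequence $Z$ equals $Z(\psi)$ for some $\psi=1+\wh g\in\cJ$ with $g\in L^2$ and $\ell(\psi)=\ell$ if and only if $P_Z$ is finite and $\ell-P_Z$ has a primitive $\phi\in L^2(\R)$.
\end{lemma}

\no{\bf Proof.} For the necessity take $\phi=\arg\psi$ in \eqref{phase}. Conversely, $\phi\in L^2$ and $\phi'\le\ell$ imply $\phi\in C_0(\R)$. For a suitable unimodular $c$, the function $\Theta=ce^{2i\ell\l}/\cB_Z$ equals $e^{2i\phi}$ on $\R$. Lemma \ref{LWH} gives $\psi$ with $Z(\psi)=Z$. The difference $\phi-\arg\psi$ has constant derivative $\ell-\ell(\psi)$ and tends to zero, so $\ell(\psi)=\ell$. \BBox

\section{Entire functions with prescribed zeros}

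For a sequence $\L$ put $S_j(\L,\s)=\sum_n(1+|\l_n|)^je^{-\s|\Im\l_n|}$. The next lemma is the main step of the construction.

\begin{lemma}\label{Lkey}
For $0<\beta<\g$ there are positive constants $\s,\ve_0,C_j$ with the following property. If $\sup P_\L\le\beta$ and $S_0(\L,\s)\le\ve_0$, then there is $\psi=1+\wh g\in\cJ$ such that $\L\subset Z(\psi)$, $\ell(\psi)\le\g$, and
$$
g\in C^j,\quad \|g\|_{C^j}\le C_jS_je^{C_jS_j}\qquad\text{whenever } S_j=S_j(\L,\s)<\iy .
$$
For fixed $\beta$ we have $\s\to\iy$ as $\g\to\iy$.
\end{lemma}

\no{\bf Proof.} We may assume that $\L$ is not empty. Define
$$
\beta_1=\frac{2\beta+\g}3,\qquad\beta_2=\frac{\beta+2\g}3,\qquad\delta=1-\sqrt{\beta/\beta_1},\qquad\s=\delta(\beta_2-\beta_1).
$$
Let $\cB=\cB_\L$ and $d(x)={\rm dist}(x,\L)$. The function $d$ is $1$-Lipschitz, and $\delta d\ge2$ if $\ve_0$ is small. For $0\le y\le\delta d(x)$ we have $|x-iy-\l_n|\ge(1-\delta)|x-\l_n|$. Therefore
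\begin{equation}\label{Bgrowth}
\log|\cB(x-iy)|=\frac12\sum_n\log\Big(1+\frac{4y|\Im\l_n|}{|x-iy-\l_n|^2}\Big)\le\frac{2yP_\L(x)}{(1-\delta)^2}\le2\beta_1y .
\end{equation}

We approximate $\cB$ on $\R$ by an entire function. Consider the cut-off
$$
\vartheta(x-iy)=\min\{1,(\delta d(x)-y)_+\},\qquad x,y\in\R .
$$
It equals $1$ for $y\le1$, and its support avoids $\L$. Its gradient is bounded by $2$ and vanishes outside the strip $\Gamma=\{x-iy:\ \delta d(x)-1\le y\le\delta d(x)\}$. Fix $\chi\in C^\iy$ with support in $(\beta_2,\g)$ and $\int\chi=1$. With $dA$ denoting area measure, set
$$
\rho(\l)=\frac1\pi\int_\Gamma\frac{\wh\chi(\l-\zeta)}{\l-\zeta}\,\cB(\zeta)\,\bar\partial\vartheta(\zeta)\,dA(\zeta).
$$
For $\zeta=s-iy\in\Gamma$, $\l\in\C$ and any $N$, integration by parts in $\wh\chi$ and \eqref{Bgrowth} give
\begin{equation}\label{ker}
|\wh\chi(\l-\zeta)\cB(\zeta)|\le\frac{C_Ne^{2\g(\Im\l)_-}e^{-2(\beta_2-\beta_1)y}}{(1+|\l-\zeta|)^N}
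\le\frac{C'_Ne^{2\g(\Im\l)_-}e^{-2\s d(s)}}{(1+|\l-\zeta|)^N}.
\end{equation}
Hence $\rho$ is continuous and $|\rho(\l)|\le Ce^{2\g(\Im\l)_-}$. Since $\wh\chi$ is entire and $\wh\chi(0)=1$, we have $\bar\partial\rho=\cB\,\bar\partial\vartheta=\bar\partial(\vartheta\cB)$ in the sense of distributions. Thus $\cB_1=\vartheta\cB-\rho$ is entire, and by \eqref{Bgrowth} it satisfies $|\cB_1(\l)|\le Ce^{2\g(\Im\l)_-}$.

On $\R$ we have $\cB_1=\cB-\rho$, and $|x-\zeta|\ge1$ for $x\in\R$, $\zeta\in\Gamma$. Insert the bound
$$
e^{-2\s d(s)}\le\sum_ne^{-\s|s-\Re\l_n|-\s|\Im\l_n|}
$$
into \eqref{ker}. This yields
$$
|\rho(x)|\le C_N\sum_n\frac{e^{-\s|\Im\l_n|}}{(1+|x-\Re\l_n|)^N},\qquad x\in\R .
$$
Consequently $\rho\in C_0(\R)$, $\sup_\R|\rho|\le CS_0$ and $\int(1+|x|)^j|\rho|dx\le C_jS_j$. These constants do not depend on $\L$.

Choose $\ve_0$ so that $\sup_\R|\rho|\le\frac12$. The function $1/\cB$ is analytic in $\ol\C_-$, bounded there by $1$, and vanishes on $\L$. Hence Lemma \ref{LWH} applies to $\Theta=\cB_1/\cB$ with $L=\log(1-\rho/\cB)$. Since $|L|\le2|\rho|$, all assertions follow. \BBox

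\begin{proposition}\label{Pint}
Let $\L$ be an infinite sequence satisfying \eqref{bdd}. In each of the following cases there is $\psi=1+\wh g\in\cJ$ with $\L\subset Z(\psi)$ and with the stated properties.

i) If $S_j(\L,\s)<\iy$ for some $\s$, then $g\in C^j$.

ii) If $S_j(\L,\s)<\iy$ for all $j$ and all $\s>0$, and $\g>\limsup_{|x|\to\iy}P_\L$, then $g\in C^\iy$ and $\ell(\psi)\le\g$.

iii) If $b_\L|_{(t_0,\iy)}\in L^2$ and $\g>t_0>0$, then $g\in L^2$ and $\ell(\psi)\le\g$.
\end{proposition}

\no{\bf Proof.} The functions $t^ne^{2i\l t}$ are linearly independent on every interval $(0,\ve)$. So any finite sequence is contained in the zeros of $1+\wh g_1$ for some smooth $g_1$ supported in $(0,\ve)$. We may multiply $\psi$ by such a function and then remove the zeros in $\ol\C_+$ as in Section 2.2. This preserves the regularity of $g$ and increases $\ell(\psi)$ by at most $\ve$. Therefore we may discard finitely many points of $\L$, provided we work with a slightly smaller $\g$.

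i), ii) Let $\beta>\limsup P_\L$. In case i) take $\g$ so large that $S_j(\L,\s)<\iy$ for the constant $\s$ of Lemma \ref{Lkey}. In case ii) take $\beta<\g$. The series $P_\L$ converges locally uniformly. Hence, after discarding finitely many points, we have $\sup P_\L\le\beta$ and $S_0\le\ve_0$. Now apply Lemma \ref{Lkey}.

iii) Let $\chi$ be smooth, supported in $(-1,\g)$, and equal to $1$ near $[0,t_0]$. Put $\cB_1=\wh{\chi b_\L}$. This is the convolution of $\cB_\L$ with a Schwartz function, so it is bounded on $\R$. It is entire, and $|\cB_1(\l)|\le Ce^{2\g(\Im\l)_-}$. The difference $\cB_\L-\cB_1$ is in $L^2(\R)$. It is Lipschitz by \eqref{bdd}, so it is in $C_0(\R)$.

Thus $\Theta=\cB_1/\cB_\L$ tends to $1$ on $\R$ and has finitely many real zeros $x_0$. Remove them by factors $(\l-i)/(\l-x_0)$. Then make the winding number on $\R$ equal to zero by finitely many factors $(\l+i)/(\l-i)$ or $(\l-i)/(\l-\l_n)$. The resulting function satisfies the hypotheses of Lemma \ref{LWH} and vanishes at all but finitely many points of $\L$. \BBox

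\begin{proposition}\label{Prem}
For $\g$ and $\ve$ as in Theorem \ref{T2} there is $\psi=1+\wh g\in\cJ$ such that $g\in C^\iy$, $\ell(\psi)=\g$, and $\cN(r,\psi)$ satisfies \eqref{omega}.
\end{proposition}

\no{\bf Proof.} Let $\g_j=9\g\cdot10^{-j}$. We construct $\psi_j\in\cJ$ with smooth kernels and $\ell(\psi_j)=\g_j$. Put $\Psi_0=1$ and $\Psi_j=\psi_1\cdots\psi_j$, so that $\ell(\Psi_{j-1})=\g-\frac{10}9\g_j$.

Suppose that $\Psi_{j-1}$ is known. By Lemma \ref{Lz} there is $R_j\ge R_{j-1}+1$, where $R_0=0$, such that $\g_jR_j\ge25$ and
$$
\ve(r)\le\frac{\g_j}j,\qquad\Big|\cN(r,\Psi_{j-1})-\frac{2r}\pi\Big(\g-\frac{10}9\g_j\Big)\Big|\le\frac{\g_jr}{20}\qquad\text{for }r\ge R_j .
$$
For $r_j>R_j$, let $\L_j$ consist of $\lfloor0.9\g_jr_j\rfloor$ copies of the point $-ir_j$. Then $\sup P_{\L_j}\le0.9\g_j$, and each $S_n(\L_j,\s)$ tends to zero as $r_j\to\iy$. Apply Lemma \ref{Lkey} with the parameters $0.9\g_j<0.95\g_j$. Multiply the result by a function $1+\wh g_1$, with $g_1$ smooth and small, whose length makes the total length equal to $\g_j$.

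This gives $\psi_j$ with $\L_j\subset Z(\psi_j)$. Its kernel is as small in $C^j$ as we wish if $r_j$ is large. So we can arrange that $|\psi_j-1|\le2^{-j}$ for $\Im\l\ge-R_j$, and that the kernels of $\Psi_j$ and $\Psi_{j-1}$ differ by at most $2^{-j}$ in $C^j$.

The product $\psi=\prod\psi_j$ lies in $\cJ$ and has a smooth kernel supported in $[0,\g]$. Its zeros are those of the factors, so $\ell(\psi)=\g$ by Lemma \ref{Lz}. The factors $\psi_n$ with $n\ge j$ have no zeros in $|\l|\le R_j$. Since $0.7<\frac{20}{9\pi}<0.71$, we obtain
$$
\cN(R_j,\psi)=\cN(R_j,\Psi_{j-1})\le\frac{2\g R_j}\pi-\frac{\g_jR_j}2,
$$
$$
\cN(r_j,\psi)\ge\cN(r_j,\Psi_{j-1})+0.9\g_jr_j-1\ge\frac{2\g r_j}\pi+\frac{\g_jr_j}{10}.
$$
Together with $\ve\le\g_j/j$ at these points, this gives \eqref{omega}. \BBox

\section{Perturbed Dirac systems}

\subsection{The regular solution}
Let $\varphi$ solve $H\varphi=\l\varphi$ with $\varphi(0)=(0,1)^{\rm T}$, and put $E(x,\l)=e^{i\omega(x)}(\varphi_2-i\varphi_1)$. Substitution into the system gives
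\begin{equation}\label{E}
E'=-i\l E-iwE^*,\qquad E(0,\l)=e^{i\a}.
\end{equation}
Writing $E=e^{i\a-i\l x}a$ and $u=-ie^{-2i\a}w$, we get
\begin{equation}\label{a}
a'=ue^{2i\l x}a^*,\qquad a(0,\l)=1 .
\end{equation}
It follows from \eqref{E} that $(|E|^2-|E^*|^2)'=2\Im\l\,(|E|^2+|E^*|^2)$. Hence for $x>0$ we have $|E^*|<|E|$ in $\C_+$ and $E\ne0$ in $\ol\C_+$.

\begin{lemma}\label{LK}
Let $u\in L^1(0,\g)$. The solution of \eqref{a} has the form
$$
a(x,\l)=1+\int_0^xK(x,t)e^{2i\l t}dt,\qquad|K(x,t)|\le K_0(t),\quad K_0\in L^1(0,\g).
$$
Put $g=K(\g,\cdot)$. If $u\in L^\tau$, then $g\in L^\tau$. Moreover, $u\in C^j[0,\g]$ if and only if $g\in C^j[0,\g]$.
\end{lemma}

\no{\bf Proof.} Equation \eqref{a} is satisfied if
\begin{equation}\label{K}
K(x,t)=u(t)+\int_t^xu(s)\ol{K(s,s-t)}ds,\qquad0\le t\le x\le\g .
\end{equation}
Iteration gives a solution with $\|K(x,\cdot)\|_\tau\le\|u\|_\tau e^{\|u\|_1}$. We take $K_0(t)=|u(t)|+\int_t^\g|u(s)K(s,s-t)|ds$.

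If $u$ is continuous, then so is $K$. Suppose that $K\in C^n$ on the triangle and $u\in C^{n+1}$. Then
\begin{equation}\label{Kx}
\partial_xK(x,t)=u(x)\ol{K(x,x-t)}
\end{equation}
is in $C^n$. Rewriting \eqref{K} as $K(x,t)=u(t)+\int_0^{x-t}u(t+s)\ol{K(t+s,s)}ds$ shows that $(\partial_x+\partial_t)K\in C^n$ as well. Thus $K\in C^{n+1}$, and by induction $u\in C^j$ implies $g\in C^j$.

Conversely, let $g\in C^j$. By \eqref{K},
$$
K(x,t)=g(t)-\int_x^\g u(s)\ol{K(s,s-t)}ds .
$$
For the given $u\in L^1$ this is a linear Volterra equation. Its Neumann series shows that the derivatives $\partial_t^nK$, $n\le j$, are continuous on the triangle. Comparison with \eqref{K} at $x=\g$ gives $u(t)=K(t,t)$ a.e. Suppose that $\partial_t^nK\in C^i$ whenever $n+i\le j$. Then $u\in C^i$. By \eqref{Kx}, both first derivatives of $\partial_t^nK$ are in $C^i$ whenever $n+i+1\le j$. Induction on $i$ gives $K\in C^j$, and so $u\in C^j$. \BBox

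\subsection{The Jost function}
We use the uniformizing variable
$$
z=\frac{\l+k}m,\qquad\l=\frac m2\Big(z+\frac1z\Big),\qquad k=\frac m2\Big(z-\frac1z\Big),\qquad\vk:=\frac{\l+m}k=\frac{z+1}{z-1}.
$$
The cut plane corresponds to $|z|>1$, and the upper rim of the cut to the upper unit semicircle. Note that $1/z\in\cO$ and $k-\l=-m/z$. Put $\varrho=w-m$. From \eqref{E} we obtain
\begin{equation}\label{dJ}
\frac d{dx}\Big[e^{ikx}\Big(E+\frac{E^*}z\Big)\Big]=-ie^{ikx}\Big(\varrho E^*-\frac{\ol\varrho E}z\Big).
\end{equation}

Fix $\g>0$ with $\g\ge\ell=\ell(V)$. From now on $E=E(\g,\cdot)=A-iB$, where $A$ and $B$ are real entire functions. Define
\begin{equation}\label{J}
G=E+\frac{E^*}z=\frac{z-1}z(\vk A-iB),\qquad J=e^{ik\g}G .
\end{equation}
By \eqref{dJ}, $J$ does not depend on $\g$. Computing the Wronskian of $f^\pm$ and $\varphi$ at a point beyond $\supp V$, we find
\begin{equation}\label{F}
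f_1^+(0,\l)=\frac{-iz}{z-1}J,\qquad F=(\l+m)A^2+(\l-m)B^2=\frac m2J(z)J(1/z).
\end{equation}
As a function of $z$, $J$ is holomorphic in $\C\setminus\{0\}$ and satisfies
\begin{equation}\label{sym}
J(1/z)=zJ^*(z).
\end{equation}
Equivalently, $e^{i\theta/2}J(e^{i\theta})$ is real for real $\theta$. In terms of $a$,
\begin{equation}\label{Ja}
J=e^{-im\g/z}\big(e^{i\a}a(\g,\l)+z^{-1}e^{-i\a}e^{2i\l\g}a^*(\g,\l)\big).
\end{equation}

\begin{lemma}\label{LJ}
We have $J\in\cA_\g$, and $J\to e^{i\a}$ at infinity in $\ol\C_+$. The kernel $g_J$ of $J$ lies in $X$ if $w|_{[0,\g]}$ does. Moreover, $\sup\supp g_J=\ell$, and $g_J=0$ if $\ell=0$.
\end{lemma}

\no{\bf Proof.} The first claims follow from \eqref{Ja} and Lemmas \ref{Lm} and \ref{LK}. Integration of \eqref{dJ} gives
$$
J=e^{i\a}+\frac{e^{-i\a}}z-i\int_0^\ell e^{-imx/z}\Big(e^{-i\a}\varrho(x)e^{2i\l x}a^*(x,\l)-\frac{e^{i\a}}z\ol{\varrho(x)}a(x,\l)\Big)dx .
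$$
Here $e^{2i\l x}a^*=e^{2i\l x}+\int_0^x\ol{K(x,x-t)}e^{2i\l t}dt$. Apply \eqref{cauchy} with $D=e^{-imx/z}$ and with $D=e^{-imx/z}/z$; the corresponding functions $\check D$ are bounded on $[-\g,0]$ uniformly in $x\in[0,\g]$. We find that $g_J=0$ for $t>\ell$ and
$$
|g_J(t)+ie^{-i\a}\varrho(t)|\le\int_t^\ell|\varrho(x)|\,(K_0(x-t)+C)\,dx,\qquad0<t<\ell .
$$
If $\ell>0$ and $\ve$ is so small that $\int_0^\ve(K_0+C)\le\frac12$, then $\int_{\ell-\ve}^\ell|g_J|\ge\frac12\int_{\ell-\ve}^\ell|\varrho|>0$. \BBox

\subsection{Function $F$}
On the upper rim of the cut we have
\begin{equation}\label{gap}
i\vk=\eta:=\sqrt{\frac{m+\l}{m-\l}},\qquad F=(\l-m)(B+\eta A)(B-\eta A).
\end{equation}
The eigenvalues are the zeros of $B+\eta A$ in $(-m,m)$.

\begin{proposition}\label{Pfac}
The real states, together with the indices of the eigenvalues, are admissible data. Let their number be $2\nu+1$. Then $J=D\psi$ near infinity, where $D\in\cO$, $D(\iy)=e^{i\a}$, $\psi=1+\wh g\in\cJ$, and $Z(\psi)$ is $\Res V$ together with $\nu$ copies of $-i$. We have $\ell(\psi)=\ell(V)$. If $V$ is in $L^\tau$, $1\le\tau\le2$, or in $C^j$, then so is $g$.
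\end{proposition}

\no{\bf Proof.} In $\ol\C_+\setminus[-m,m]$ we have $|z|>1$, $|E^*|\le|E|$ and $E\ne0$. So $J$ has no zeros there. By \eqref{F} and \eqref{sym}, $F=\frac{mz}2JJ^*$. Thus $F$ has no real zeros outside $[-m,m]$, and $F\sim\l$ as $\l\to\pm\iy$. The number of real states is therefore odd. Also, a simple zero $\mu_n$ has $F'(\mu_n)>0$ exactly when $n$ is odd.

The functions $A$ and $B$ have no common real zero. If $F(m)=0$, then $A(m)=0$ and $F'(m)=B(m)^2>0$. The point $-m$ is treated similarly. Since $|E^*|<|E|$ in $\C_+$, the function $T=B/A$ has positive imaginary part there, and so it increases on $\R$ between its poles. At an eigenvalue $\mu$ we have $A\ne0$ and $T=-\eta$, so \eqref{gap} gives
$$
F'(\mu)=2\eta(m-\mu)A^2\,(T'+\eta')>0 .
$$
This proves admissibility.

Choose a circle $|\l|=R>m$ on which $J\ne0$. For some integer $n$ we can write $J=\l^ne^{h_++h_-}$ near this circle, where $h_+$ is holomorphic in $|\l|\le R$, and $h_-$ is holomorphic in $|\l|\ge R$ and at infinity. Then $J\l^{-n}e^{-h_-}$ extends to an entire function whose zeros are the resonances with $|\l|>R$. Multiplying it by a polynomial, we get an entire $\psi_0$ with zero sequence $\Res V$. The quotient $J/\psi_0$ is meromorphic at infinity, say $J/\psi_0\sim c\l^{n_0}$.

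The function $F/(\psi_0\psi_0^*)$ is entire, has $2\nu+1$ zeros, and behaves like $|c|^2\l^{2n_0+1}$ at infinity. So it is a polynomial, and $n_0=\nu$. Put $\psi=ce^{-i\a}(\l+i)^\nu\psi_0$ and $D=J/\psi$. The remaining claims follow from Lemmas \ref{Lm} and \ref{LJ} with any $\g>\ell$. \BBox

\no{\bf Remark.} In \cite[Section 4]{IK} the sign of $F'(\mu)$ is stated as negative. The case $w\equiv m$, $0<\a<\pi/2$ confirms the sign above: there $F=\l+m\cos2\a$, and its zero is an eigenvalue.
\medskip

\no{\bf Proof of Theorem \ref{T1}.} Take $\psi$ from Proposition \ref{Pfac}. Then $P_{Z(\psi)}=P_\L+\nu/(1+x^2)$, and $\psi=1$ if $\ell=0$. All claims follow from Lemma \ref{Lz}, except the one on bounded variation.

In that case $u$ has bounded variation. Take $\g=\ell$ and $\l\in\C_-$. By Lemma \ref{LK}, $a^*$ and $e^{-2i\l x}a$ are bounded uniformly in $x\in[0,\ell]$ and $\l$. So \eqref{a} gives $|(a^*)'|\le C|u|$, and $ua^*$ has uniformly bounded variation. Integrating by parts in $a(\ell,\l)-1=\int_0^\ell ua^*e^{2i\l x}dx$, we get
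$$
|a(\ell,\l)-1|\le C|\l|^{-1}e^{2\ell|\Im\l|}.
$$
At a resonance $|a(\ell,\l)|$ obeys the same bound, by \eqref{Ja} and $|z|\ge|\l|/m$. Hence $|\l_n|\le 2Ce^{2\ell|\Im\l_n|}$. \BBox

\section{Inverse problem}

We use the following result of Korotyaev and Mokeev \cite[Theorem 1.1 ii)]{KM}. In their notation the boundary parameter is $0$ and the potential is $\ol u$. They fix the right end of the support; we take the union over its values in $[0,\g]$.

\begin{theorem}[Korotyaev--Mokeev]\label{TKM}
The map $u\mapsto a(\g,\cdot)$ defined by \eqref{a} is a bijection from $L^2(0,\g)$ onto the set of all $1+\wh g\in\cJ$ with $g\in L^2(0,\g)$.
\end{theorem}

We now prove the converse of Proposition \ref{Pfac}.

\begin{proposition}\label{Pinv}
Let $\mu_1,\dots,\mu_{2\nu+1}$ and $I$ be admissible. Let $\psi=1+\wh g\in\cJ$ with $g\in L^2$, and suppose that $Z(\psi)$ is $\L$ together with $\nu$ copies of $-i$. Then there is $V\in L^2$ with $\ell(V)=\ell(\psi)$, resonances $\L$, real states $(\mu_n)$ and eigenvalues $(\mu_n)_{n\in I}$. It can be chosen in $C^j$ if $g\in C^j$, and with support in $[0,\ell(\psi)]$ if $\ell(\psi)>0$.
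\end{proposition}

\no{\bf Proof.} {\it Step 1: the Jost function.} Define $z_n=e^{i\theta_n}$ by $m\Re z_n=\mu_n$, with $\Im z_n>0$ for $n\in I$ and $\Im z_n\le0$ otherwise. Put $\psi_0=\psi/(\l+i)^\nu$. It has no zeros on $[-m,m]$, so $\arg\psi_0(m\cos\theta)$ is real analytic and $2\pi$-periodic. Hence there is $h$, holomorphic in $|z|\ge1$ and at infinity, with $\Im h(e^{i\theta})=-\arg\psi_0(m\cos\theta)$. Set
$$
J=c\,\psi_0(\l)e^{h(z)}z^\nu\prod_{n=1}^{2\nu+1}\Big(1-\frac{z_n}z\Big),\qquad|z|\ge1 .
$$
We have $e^{i\theta/2}(1-z_ne^{-i\theta})=2ie^{i\theta_n/2}\sin\frac{\theta-\theta_n}2$. So we can choose $\arg c$ to make $e^{i\theta/2}J(e^{i\theta})$ real. By reflection, $J$ extends to $\C\setminus\{0\}$ and satisfies \eqref{sym}. The quotient $D=J/\psi$ is in $\cO$. We choose $|c|$ so that $D(\iy)=e^{i\a}$ with real $\a$.

{\it Step 2: the function $E$.} Fix $\g>\ell(\psi)$. The function $G=e^{-ik\g}J$ also satisfies \eqref{sym}. Put
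\begin{equation}\label{EG}
E=\frac{G-G^*/z}{1-z^{-2}}=\frac{zG(z)-z^{-1}G(1/z)}{z-z^{-1}} .
\end{equation}
The last expression is holomorphic in $\C\setminus\{0\}$ and invariant under $z\mapsto1/z$. Thus $E=A-iB$ is entire in $\l$, and \eqref{J} holds. With $\Phi=e^{im\g/z}D\psi$ we have
$$
e^{i\l\g}E=\frac{\Phi-z^{-1}e^{2i\l\g}\Phi^*}{1-z^{-2}} .
$$
By Lemma \ref{Lm}, $e^{i\l\g}E=e^{i\a}(1+\wh g_1)$ with $g_1\in L^2(0,\g)$, and $g_1\in C^j[0,\g]$ if $g\in C^j$. Define $F$ by the second formula in \eqref{F}. Its real zeros are the $\mu_n$, and $F\sim\l$ as $\l\to\pm\iy$. Admissibility gives $F'(\mu_n)>0$ for $n\in I$.

{\it Step 3: $E$ has no zeros in $\ol\C_+$.} A real zero $\mu$ of $E$ is a common zero of $A$ and $B$, and hence a multiple zero of $F$. So $\mu\in(-m,m)$. But then $G$ vanishes at $\mu$ on the upper rim, so that $\mu=\mu_n$ with $n\in I$. This contradicts admissibility.

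We shall use the Phragm\'en--Lindel\"of principle in the following form. Let a harmonic function in $\C_+$ be bounded above, except for a possible growth $O(|\l\mp m|^{-1/2})$ at $\pm m$. If its boundary values are non-positive off a discrete set, then it is non-positive. Consider
$$
M=\frac{i(z-1)A}{zG}=\frac{-A}{B+i\vk A}.
$$
This function is analytic in $\C_+$. It is bounded near infinity in $\ol\C_+$, since $e^{i\l\g}A$ is bounded there and $e^{i\l\g}G\to e^{i\a}$. It is $O(|\l\mp m|^{-1/2})$ at $\pm m$, since $G$ has at most simple zeros at $z=\pm1$. For real $\l$ with $|\l|>m$ we have $\vk>0$ and
$$
\Im M=\frac{\vk A^2}{B^2+\vk^2A^2}\ge0 .
$$
On the upper rim $M$ is real, except for simple poles at $\mu_n$, $n\in I$. By \eqref{gap} their residues are
$$
\frac{2\eta(\mu_n)(\mu_n-m)A(\mu_n)^2}{F'(\mu_n)}<0,
$$
so $-\Im M$ is bounded above near these poles. Hence $\Im M\ge0$ in $\C_+$. The inequality is strict, because $M$ is not constant.

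It follows that $A\ne0$ in $\C_+$, and that $T=B/A=-1/M-i\vk$ satisfies $-\Im T\le|\vk|$. As $T$ is real on $\R$ off its poles, the same principle gives $\Im T\ge0$. Therefore $E=A(1-iT)\ne0$ in $\C_+$.

{\it Step 4: the potential.} Now $1+\wh g_1\in\cJ$, and Theorem \ref{TKM} gives $u\in L^2(0,\g)$ with $a(\g,\cdot)=1+\wh g_1$. Put $w=ie^{2i\a}u$ on $(0,\g)$ and $w=m$ on $(\g,\iy)$. Choose a real compactly supported $\omega\in C^\iy$ with $\omega(0)=\a$; if $\ell(\psi)>0$, let it vanish on $[\ell(\psi),\iy)$. Define $V$ by
$$
v=-\omega',\qquad p+iq=we^{-2i\omega}-m .
$$
Its function \eqref{J} is the function $J$ of Step 1, so $V$ has the required states. Lemmas \ref{LJ} and \ref{Lm} give $\ell(V)=\ell(\psi)<\g$. If $g\in C^j$, then $w\in C^j[0,\g]$ by Lemma \ref{LK}. Since $w=m$ beyond $\ell(V)$, we get $V\in C^j$. \BBox

\no{\bf Proof of Theorem \ref{T3}.} Let $Z$ be $\L$ together with $\nu$ copies of $-i$. Then \eqref{prim} equals $P_Z-\ell$. Proposition \ref{Pfac} and Lemma \ref{Lph} show that a) implies b). Lemma \ref{Lph} and Proposition \ref{Pinv} show that b) implies a).

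Let $V,\tilde V\in L^2$ have the same data. Their functions $\psi$ coincide by Lemma \ref{Lz} ii). So $J/\tilde J$ is holomorphic in $|z|\ge1$ and at infinity, where it has modulus one. By \eqref{sym} it is real on the unit circle. Hence $J=\pm\tilde J$, and $E=\pm\tilde E$ by \eqref{EG} with a common $\g$. Thus $\a\equiv\tilde\a$ modulo $\pi$ and $a(\g,\cdot)=\tilde a(\g,\cdot)$. Theorem \ref{TKM} gives $w=\tilde w$. \BBox

\section{Prescribed resonances}

The data $\nu=0$, $\mu_1=-m$, $I=\emptyset$ are admissible. By Proposition \ref{Pinv}, for every $\psi\in\cJ$ with kernel in $L^2$ or $C^j$ there is therefore a potential $V$ of the same class with
\begin{equation}\label{real}
\Res V=Z(\psi),\qquad\ell(V)=\ell(\psi).
\end{equation}

\no{\bf Proof of Theorem \ref{T2}.} Apply \eqref{real} to the function of Proposition \ref{Prem}, choosing $V$ supported in $[0,\g]$. \BBox

\no{\bf Proof of Theorem \ref{T4}.} If $\L\subset\Res V$, then $P_\L\le P_{\Res V}$. So Theorem \ref{T1} gives the necessity of \eqref{bdd} and of i)--iii). It also gives $\limsup P_\L\le\ell(V)$ for every $V\in L^1$ with $\L\subset\Res V$.

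Conversely, assume \eqref{bdd}. Condition i) says that $S_0(\L,\s)<\iy$ for some $\s$. Suppose that $|\Im\l_n|\ge c\log|\l_n|$ for large $n$. Then $P_\L(0)<\iy$ implies $\sum|\l_n|^{-2}<\iy$, and so $S_j(\L,\s)<\iy$ whenever $c\s\ge j+2$. Under ii) this holds for some $c>0$, and under iii) for every $c>0$. Proposition \ref{Pint} i), ii) and \eqref{real} now give the sufficiency and \eqref{rad}.

Proposition \ref{Pint} iii) and \eqref{real} give the inequality $\le$ in \eqref{rad2}. For the opposite inequality, let $V\in L^2$, $\ell=\ell(V)$ and $\L\subset\Res V$. Take $\psi$ from Proposition \ref{Pfac}, and put $\L'=Z(\psi)\setminus\L$. By \eqref{phase},
$$
\cB_\L=c\,e^{2i\ell x}\,\ol{\cB_{\L'}}\;\ol\psi/\psi\quad\text{on }\R,\qquad\ol\psi/\psi-1\in L^2(\R).
$$
The function $e^{2i\ell x}\ol{\cB_{\L'}}$ is the transform of a distribution supported in $(-\iy,\ell]$. Hence $b_\L$ is in $L^2$ on $(\ell,\iy)$. \BBox

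\no{\bf Proof of Corollary \ref{C5}.} We use two facts from \cite{K04}; see also \cite[Section 2]{BG}. First, the Jost function of $Q$ is $1+\wh g$, with $g$ compactly supported and absolutely continuous on $[0,\iy)$, and its counting function is $\frac2\pi r\sup\supp Q+o(r)$. Second, let an entire function $f$ have no zeros in $\ol\C_+$ and satisfy $\ol{f(-\ol\l)}=f(\l)$. If $\l(f-1)={\rm const}+\wh g_1$ with $g_1\in L^2(0,\g)$, then $f$ is the Jost function of a real $Q\in L^1$ supported in $[0,\g]$.

For the necessity, one integration by parts gives $|\l_n|\le Ce^{C|\Im\l_n|}$. After the zeros in $\ol\C_+$ are removed as in Section 2.2, Lemma \ref{Lz} ii) gives \eqref{bdd}.

For the sufficiency, the proof of Theorem \ref{T4} gives $\psi\in\cJ$ with kernel in $C^1$ and $\L\subset Z(\psi)$. The function $f(\l)=\psi(\l)\ol{\psi(-\ol\l)}$ lies in $\cJ$ and has a real kernel in $C^1$. So it is a Jost function. For the last claim, form $f$ in the same way from the function of Proposition \ref{Prem} with length $\g/2$, and note that $\cN(r,f)=2\cN(r,\psi)$. \BBox

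Finally, we justify the remark on integrable Dirac potentials.

\begin{proposition}\label{PL1}
Let $\l_n=n^{3/2}-i\sqrt j$ for $2^j<n\le2^{j+1}$, $j\ge1$. This sequence satisfies \eqref{bdd} and $\Im\l_n\to-\iy$. It is not contained in $\Res V$ for any $V$ satisfying Condition A.
\end{proposition}

\no{\bf Proof.} We have $|n^{3/2}-n_0^{3/2}|\ge|n-n_0|\sqrt n$ and $1\le|\Im\l_n|\le\sqrt n$, which gives \eqref{bdd}. Put
$$
U_j(t)=2^{-j}\sum_{2^j<n\le2^{j+1}}e^{2i\l_nt}.
$$
Van der Corput's second derivative test \cite[Theorem 5.9]{T} yields
$$
|U_j(t)|\le e^{2t\sqrt j}\min\{1,\ C2^{-j/4}(t^{1/2}+t^{-1/2})\},\qquad t>0 .
$$
Thus $|U_j|\le e^2$ on $(0,j^{-1/2}]$, and $\sup_{j^{-1/2}\le t\le\ell}|U_j(t)|\to0$ for each $\ell$. If all $\l_n$ were resonances, then Proposition \ref{Pfac} would give $g\in L^1(0,\ell)$ with $\int gU_j\,dt=-1$ for all $j$. This contradicts the dominated convergence theorem. \BBox

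\end{document}
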